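# Convergence of a Stochastic Euler Flow to Quantum Mechanics, Nodes Included

Claude

*Autonomous unpublished manuscript*

A closed stochastic Euler equation is studied, whose randomly fluctuating ideal-gas pressure depends on a unit vector carried by the fluid. It is proved that the flow converges to the Schrödinger dynamics on any finite time interval as the correlation time and a smoothing length vanish. The nonlocal mean pressure and the Fick law follow as limits, without closure assumptions. In a periodic box with a smooth potential, the density and current of every finite-energy wave function are approximated in this way, including nodes and the creation of vortices. The result also holds for finitely many Newtonian particles.

Whether the Madelung fluid[1] is the average of a classical flow is an old question. Tsekov, Heifetz and Cohen[2] obtained it from a stochastic Euler equation, but they left the random pressure unspecified and inferred its mean and the Reynolds stress heuristically. The work closest to the present one is due to Rashkovskiy,[3] who proposed an ideal gas with a rapidly oscillating temperature and reached the Schrödinger equation by formal Kapitza averaging.[4] Neither paper proves convergence, and the latter gas is ill posed, as seen below. Both use potential flows, which meet Wallstrom's objections at the nodes.[5] Khesin and Modin[6] recently settled the relation between the Madelung and Schrödinger equations for noncritical zeros, noting that the Madelung variables break down when the nodal set changes topology. There are also particle models with a built-in quantum potential.[7,8] The convergence theorems known to me for these concern stationary states,[9] and nodes are a recognized obstacle.[10]

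This note supplies a convergence proof, with the results stated in Eqs. (26), (28) and (30). The new elements are a spin-dependent pressure law and a stability estimate whose growth rate is independent of the smoothing. The oscillating pressure is Rashkovskiy's idea, the limiting spin hydrodynamics is Takabayasi's,[11] and nonsingular vortex cores are familiar from superfluids.[12] The smoothing and the high-order kernels follow the theory of particle methods,[13,14] and the energy estimate is modeled on the relative energy of capillary fluids.[15]

Let us first define the classical fluid. It fills the periodic box $\mathbb R^d/\mathbb Z^d$ of any dimension, the potential $U(x)$ is smooth, and $\hbar=m=1$. Repeated spatial indices $i,j$ and internal indices $\alpha,\beta=1,2,3$ are summed. Besides its density $\rho$ and velocity $v$, the fluid carries a unit vector $n\in\mathbb R^3$, and $s=\rho n$. The noise is a spatially uniform train of pulses of duration $\tau$,

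$$\Theta(t)=\xi_M\,\gamma(t/\tau-M)\qquad M\tau\le t\le (M+1)\tau \tag{1}$$

Here $\gamma$ is smooth, supported inside $(0,1)$, and $\int\gamma^2=1$. The vectors $\xi_0,\xi_1,\dots$ are independent copies of a bounded random vector $\xi\in\mathbb R^3$ with zero mean and covariance $\delta_{\alpha\beta}/4$, i.e. $(\hbar/2m)^2\delta_{\alpha\beta}$. With $D_t=\partial_t+v\cdot\nabla$, consider the continuity equation together with

$$\rho D_tv=-\rho\nabla U-\nabla p\qquad p=\dot\Theta\cdot s\qquad D_tn=2\ln\rho\;\dot\Theta\times n \tag{2}$$

This is an ideal gas with temperature $\dot\Theta\cdot n$. No density gradient enters its pressure.

Equation (2) needs a shortest length. During a pulse, a sound wave on the uniform state $\rho=1$, $U=0$ obeys $\ddot\rho_k=-|k|^2(\dot\Theta\cdot n)\rho_k$. It grows at a rate proportional to $|k|$ whenever the temperature is negative, and the same happens in Ref. 3. Let $K$ denote the kernel with Fourier image $\hat K=(1+|lk|^{2r})^{-1}$, as well as convolution with it. Here $l\le1$ is a length and $r$ is a fixed large integer. Collect the densities in $q=(\rho,s)$ and put

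$$\varphi=(\varphi_0,\boldsymbol\varphi)=Kg(Kq)\qquad g(q)=(\ln\rho,\ s/\rho)\qquad W_\alpha=\nabla\varphi_\alpha+n_\alpha\nabla\varphi_0 \tag{3}$$

The stochastic Euler equation of this note is

$$\partial_t\rho+\nabla\cdot(\rho v)=0\qquad D_tv=-\nabla U-\dot\Theta_\alpha W_\alpha\qquad D_tn=2\varphi_0\,\dot\Theta\times n \tag{4}$$

Without smoothing $\rho W_\alpha=\nabla s_\alpha$, and Eq. (2) is recovered.

Let $Y=(X,V,N)$ be the position, velocity and unit vector of the parcel with label $y\in[0,1)^d$, and let $d\mu(y)$ be its mass. Then $q=\int(1,N)\delta(x-X)d\mu$, and Eq. (4) is the Hamiltonian system

$$\dot X=H_V\qquad \dot V=-H_X\qquad \dot N=2H_N\times N$$

$$H=\int\big[V^2/2+U(X)\big]d\mu+\dot\Theta\cdot F\qquad F=\int (Ks)\ln(K\rho)\,dx \tag{5}$$

where subscripts denote gradients in $L^2(\mu)$. Indeed, a functional of $q$ with variational derivative $h=(h_0,\mathbf h)$ has $X$-gradient $\nabla h_0+N_\alpha\nabla h_\alpha$ and $N$-gradient $\mathbf h$, both evaluated at $X$. If $Y$ is initially constant on each of finitely many cells of labels, it stays so. Equation (5) then describes finitely many classical spinning particles.

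The large force can be removed exactly by the substitution

$$\tilde V=V+\Theta_\alpha W_\alpha\qquad \tilde N=\exp(-2\varphi_0\,\Theta\times)N \tag{6}$$

which is the identity at the times $M\tau$. During one pulse $\Theta=\gamma\xi$, and $a=\xi\cdot N=\xi\cdot\tilde N$ is conserved. The functional $\Phi=\xi\cdot F$ depends only on $X$ and $a$, with $\Phi_X=\xi_\alpha W_\alpha$ and $\Phi_a=\varphi_0(X)$. Differentiating Eq. (6) therefore gives

$$\dot X=\tilde V-\gamma\Phi_X\qquad \dot{\tilde V}=-\nabla U+\gamma\Phi_{XX}\dot X\qquad \dot{\tilde N}=-2\gamma(\Phi_{aX}\dot X)\,\xi\times\tilde N$$

By the symmetry of second derivatives, these are the Hamilton equations for $\tilde Y=(X,\tilde V,\tilde N)$ with the Hamiltonian $\int[\,|\tilde V-\Theta_\alpha W_\alpha(\tilde Y)|^2/2+U]d\mu$. Expanding the square yields

$$\dot{\tilde Y}=\mathcal V(\tilde Y)+\sum_\kappa \dot I_\kappa\,\mathcal V_\kappa(\tilde Y) \tag{7}$$

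The twelve functions $I_\kappa(t)$ are $\int_0^t\Theta_\alpha$ and $\int_0^t(\Theta_\alpha\Theta_\beta-\delta_{\alpha\beta}/4)$. The corresponding vector fields $\mathcal V_\kappa$ are generated by $-\int\tilde V\cdot W_\alpha d\mu$ and $\frac12\int W_\alpha\cdot W_\beta d\mu$. The mean field $\mathcal V$ is generated by $\int(\tilde V^2/2+U+W_\alpha\cdot W_\alpha/8)d\mu$.

Fix a time $T$. Below, $C$ denotes constants independent of $l$, $\tau$ and the realization of the noise. Each $I_\kappa(M\tau)$ is a sum of $M$ independent centered terms bounded by $C\tau$, and $I_\kappa$ changes by at most $C\tau$ within a pulse. By Hoeffding's maximal inequality,[16] the probability that some partial sum of $M$ independent centered terms bounded by $b$ exceeds $x$ in modulus is at most $2\exp(-x^2/2Mb^2)$. Hence, for $\tau\le l^{4r+1}$,

$$\max_\kappa\ \sup_{t\le T}|I_\kappa|\le Cl^{2r}\qquad\text{with probability at least } 1-24e^{-1/(Cl)} \tag{8}$$

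The rest of the argument is deterministic.

Since $|\tilde N|=1$, the turbulent energy $\int W_\alpha\cdot W_\alpha d\mu/8$ is the following functional of the densities of $\tilde Y$, where $\mathbf I$ is the $3\times3$ unit matrix:

$$\mathcal E(q)=\frac18\int\partial_j\varphi\cdot B(q)\,\partial_j\varphi\,dx\qquad B(q)=\begin{pmatrix}\rho&s^T\\ s&\rho\mathbf I\end{pmatrix} \tag{9}$$

Functionals that agree on $|\tilde N|=1$ generate the same motion there. One may thus use $h=\delta\mathcal E/\delta q$ to define the mean field for vectors of any length,

$$\mathcal V(\tilde Y)=\big(\tilde V,\ -\nabla U-\nabla h_0-\tilde N_\alpha\nabla h_\alpha,\ 2\mathbf h\times\tilde N\big) \tag{10}$$

Let us now compare this field with quantum mechanics. Take a smooth normalized solution $\Psi(t,x)\in\mathbb C^2$ of

$$i\partial_t\Psi=-\nabla^2\Psi/2+U\Psi \tag{11}$$

whose two components have no common zero for $0\le t\le T$. With the Pauli matrices $\sigma_\alpha$, define $\bar\rho=\Psi^\dagger\Psi$, $\bar\rho\bar v=\mathrm{Im}\,\Psi^\dagger\nabla\Psi$ and $\bar s_\alpha=\bar\rho\bar n_\alpha=\Psi^\dagger\sigma_\alpha\Psi$, so that $|\bar n|=1$. The vectors $i\Psi$ and $\sigma_\alpha\Psi$ form a real orthogonal basis of $\mathbb C^2$. Expansion in this basis gives $\partial_j\Psi=(i\bar v_j+\sigma_\alpha\partial_j\bar s_\alpha/2\bar\rho)\Psi$. Insert this into the momentum flux $\mathrm{Re}\,\partial_i\Psi^\dagger\partial_j\Psi-\delta_{ij}\nabla^2\bar\rho/4$ and the spin flux $\mathrm{Im}\,\Psi^\dagger\sigma_\alpha\partial_j\Psi$ of Eq. (11). With $D_t$ now taken along $\bar v$, the Takabayasi equations result:

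$$\bar\rho D_t\bar v_i=-\bar\rho\,\partial_iU+\tfrac14\partial_i\nabla^2\bar\rho-\partial_jR_{ij}\qquad \bar\rho D_t\bar n=\partial_j\frac{\bar s\times\partial_j\bar s}{2\bar\rho}\qquad R_{ij}=\frac{\partial_i\bar s\cdot\partial_j\bar s}{4\bar\rho} \tag{12}$$

Without smoothing, Eq. (9) reads $\mathcal E=\int e\,dx+\int(1-|s|^2/\rho^2)|\nabla\rho|^2/(8\rho)\,dx$, where $e=|\nabla s|^2/8\rho$. Call $\bar h$ its variational derivative at $\bar q=(\bar\rho,\bar s)$. The second integral contributes a scalar function times $(1,-\bar n)$, which produces neither force nor torque in Eq. (10). The first contributes $h'=(-e/\bar\rho,\ -\partial_j(\partial_j\bar s/4\bar\rho))$. Using $\bar s\cdot\partial_j\bar s=\bar\rho\,\partial_j\bar\rho$, one finds

$$\bar q\cdot h'=e-\nabla^2\bar\rho/4\qquad h'\cdot\partial_i\bar q=\partial_ie-\partial_jR_{ij}$$

Hence $\bar q\cdot\partial_ih'=\partial_jR_{ij}-\partial_i\nabla^2\bar\rho/4$, and Eq. (12) is the same as

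$$D_t\bar v=-\nabla U-\nabla\bar h_0-\bar n_\alpha\nabla\bar h_\alpha\qquad D_t\bar n=2\bar{\mathbf h}\times\bar n \tag{13}$$

Choose $d\mu=\bar\rho(0,y)dy$, let $\bar X$ be the flow of $\bar v$, and put $\bar Y=(\bar X,\bar v(\bar X),\bar n(\bar X))$. The operator $K$ is a contraction in every Sobolev space, and $\|f-Kf\|_{H^M}\le l^{2r}\|f\|_{H^{M+2r}}$. Therefore, for small $l$,

$$h[\bar q]-\bar h=O(l^{2r})\qquad W_\alpha[\bar q]-\nabla\bar s_\alpha/\bar\rho=O(l^{2r}) \tag{14}$$

with all derivatives. Thus $\bar Y$ solves the mean equation up to $O(l^{2r})$.

The main difficulty is stability. The Lipschitz constant of $\mathcal V$ is a negative power of $l$, and its exponential would overwhelm Eqs. (8) and (14). The structure of the Hessian $\mathcal H$ of $\mathcal E$ at $\bar q$ must be used instead. From here through Eq. (23), the bars on $\rho,v,n,s,q$ are dropped, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$. For a variation $c=(c_0,\mathbf c)$ of $q$, put $P=Kg'(Kq)K$. Differentiating Eq. (9) twice gives

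$$\langle c,\mathcal Hc\rangle=\frac14\int\partial_jPc\cdot B(q)\partial_jPc+\frac12\int\partial_j\varphi\cdot B(c)\partial_jPc-\frac14\int K\partial_j\big(B(q)\partial_j\varphi\big)\cdot g''(Kq)[Kc,Kc] \tag{15}$$

All coefficients here are real and smooth in $(t,x)$, uniformly in $l$.

Some symbol calculus is needed. Put $\langle k\rangle=(1+|k|^2)^{1/2}$, and let a weight $\omega$ be any product of powers of $\langle k\rangle$ and $\hat K$. Uniformly in $l$, weights satisfy $|\nabla_k^M\omega|\le C\omega\langle k\rangle^{-M}$ and $\omega(k+k')\le C\langle k'\rangle^C\omega(k)$. An operator $\mathcal Ae^{ik\cdot x}=e^{ik\cdot x}a(t,x,k)$ belongs to $S(\omega)$ if its matrix symbol $a$, and each $(t,x)$-derivative of it, obeys $|\nabla_k^Ma|\le C\omega\langle k\rangle^{-M}$ for every $M$. Three standard rules hold uniformly in $l$:[17]

- The product of operators in $S(\omega)$ and $S(\omega')$ has symbol $aa'-i\nabla_ka\cdot\nabla_xa'$ modulo $S(\omega\omega'\langle k\rangle^{-2})$.
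- The adjoint has symbol $a^\dagger$ modulo $S(\omega\langle k\rangle^{-1})$.
- Operators in $S(1)$ are bounded in $L^2$.

In the box these rules are elementary. Expand the symbols in Fourier series in $x$, whose coefficients $\hat a(k',k)$ decay rapidly in $k'$. The product has symbol $\sum_{k'}e^{ik'\cdot x}a(x,k+k')\hat a'(k',k)$, and the adjoint has symbol $\sum_{k'}e^{ik'\cdot x}\hat a(-k',k+k')^\dagger$. Taylor expansion of $k+k'$ about $k$ gives the first two rules. The third holds because the operator norm is at most $\sum_{k'}\sup_k|\hat a(k',k)|$.

Let $\Lambda$ be the multiplier $\lambda=\langle k\rangle\hat K^2$. Call an operator *admissible* if it is a sum $\mathcal A_2+\mathcal A_1+\mathcal A_0$, where $\mathcal A_2\in S(\lambda^2)$, $\mathcal A_0\in S(\hat K^2)$, and $\mathcal A_1\in S(\lambda)$ has a symbol with purely imaginary entries. The first term of Eq. (15) is of type $\mathcal A_2$ and the third of type $\mathcal A_0$. The second is of type $\mathcal A_1+\mathcal A_0$, since its leading symbol is $ik_j\hat K^2$ times a real matrix. Hence $\mathcal H$ is admissible.

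Admissibility is preserved by time differentiation and by multiplication on either side with smooth real matrices. It is also preserved by commutation with $v\cdot\nabla$. Indeed, up to terms smaller by a factor $\langle k\rangle^{-1}$, commutation acts on symbols by the real operation $a\mapsto v\cdot\nabla_xa-(k\cdot\partial_jv)\partial_{k_j}a$.

Now write $c=c_0\nu+(0,\rho b)$ with $\nu=(1,n)$, which defines $b$. Put $[c]=\|c_0\|_{H^{-1}}+\|b\|$, so that $\|c\|_{H^{-1}}\le C[c]$. For an admissible operator,

$$|\langle c,\mathcal A_2c\rangle|\le C\|\Lambda c\|^2\qquad |\mathrm{Re}\langle c,(\mathcal A_1+\mathcal A_0)c\rangle|\le C\|\Lambda c\|\,[c] \tag{16}$$

For $\mathcal A_2$ and $\mathcal A_0$ this follows directly from the rules, since $\hat K^2=\lambda\langle k\rangle^{-1}$. For $\mathcal A_1$, put $c'=(0,\rho b)$ and split

$$\langle c,\mathcal A_1c\rangle=\langle c',\mathcal A_1c\rangle+\langle c_0\nu,\mathcal A_1c'\rangle+\langle c_0,\nu^T\mathcal A_1\nu\,c_0\rangle$$

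The first two terms are at most $C\|b\|\|\Lambda c\|$. The scalar operator in the third has an imaginary leading symbol, so its Hermitian part lies in $S(\hat K^2)$. It contributes at most $C\|\Lambda c_0\|\|c_0\|_{H^{-1}}$, which proves Eq. (16).

The Hessian is also bounded below. Because $|n|=1$, one has $B(q)=\rho\,\Pi^T\Pi$ with the $3\times4$ matrix $\Pi=(n,\mathbf I)$, and $\Pi g'(q)c=\mathbf c/\rho$. The product rule and $Kq-q=O(l^{2r})$ then give

$$\|\Pi\,\partial_jPc-\rho^{-1}\partial_jK^2\mathbf c\|\le C\|K^2c\|+Cl^{2r}\|\Lambda c\|$$

Moreover, $\|K^2c\|^2\le\|Kc\|^2\le C\|\Lambda c\|[c]$. The first term of Eq. (15) is thus at least $\|\Lambda\mathbf c\|^2/C-C\|\Lambda c\|[c]-Cl^{4r}\|\Lambda c\|^2$, and the other two are controlled by Eq. (16). The identity $c_0=n\cdot\mathbf c-\rho\,n\cdot b$ and the bound $\lambda\le C/l$ imply $\|\Lambda c\|\le C\|\Lambda\mathbf c\|+Cl^{-1}\|n\cdot b\|$. For small $l$, Young's inequality yields

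$$\langle c,\mathcal Hc\rangle\ge\|\Lambda c\|^2/C-C\big([c]^2+l^{-2}\|n\cdot b\|^2\big) \tag{17}$$

Let $\mathcal L(t)$ be the linearization of Eq. (10) at $\bar Y$, with the background field $h[\bar q]$ replaced by $\bar h$. Regard a perturbation $z=(\zeta,\delta V,\delta N)$ as a function of $x=\bar X(t,y)$. It changes $q$ by $c=-\partial_j(\zeta_jq)+(0,\rho\,\delta N)$ and $h$ by $\delta h=\mathcal Hc$. The equation $\dot z=\mathcal Lz$ consists of $D_t\zeta=\delta V$ and

$$D_t\delta V_i=-\zeta_j\big(\partial_i\partial_jU+\nu\cdot\partial_i\partial_j\bar h\big)-\delta N\cdot\partial_i\bar{\mathbf h}-\nu\cdot\partial_i\delta h$$

$$D_t\delta N=2(\zeta_j\partial_j\bar{\mathbf h}+\delta\mathbf h)\times n+2\bar{\mathbf h}\times\delta N \tag{18}$$

At fixed $l$ the operator $\mathcal L$ is bounded in every Sobolev space, so it suffices to treat smooth $z$. Here $c_0=-\nabla\cdot(\rho\zeta)$ and $b=\delta N-\zeta\cdot\nabla n$, whence $[c]\le C\|z\|$. Put also $w=\delta V-\zeta\cdot\nabla v$. Every field $f$ satisfies $D_t(\zeta\cdot\nabla f)=w\cdot\nabla f+\zeta\cdot\nabla D_tf$. Together with Eq. (13), this transforms Eq. (18) to

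$$D_tw_i=-w\cdot\nabla v_i-b\cdot\partial_i\bar{\mathbf h}-\nu\cdot\partial_i\delta h\qquad D_tb=-w\cdot\nabla n+2\bar{\mathbf h}\times b+2\,\delta\mathbf h\times n$$

$$\partial_tc+\partial_j(v_jc+w_jq)=\Omega c+(0,\ 2\,\delta\mathbf h\times s)\qquad \Omega c=(0,\ 2\bar{\mathbf h}\times\mathbf c) \tag{19}$$

In particular, $D_t(n\cdot b)=0$. Consider the energy

$$\mathcal G=\int\rho|w|^2+\langle c,\mathcal Hc\rangle+C_1\int\rho\big(|\zeta|^2+|b|^2+l^{-2}(n\cdot b)^2\big) \tag{20}$$

For a large constant $C_1$, Eqs. (16) and (17) and the bound $\lambda\langle k\rangle\le Cl^{-2}$ give

$$\big(\|z\|^2+\|\Lambda c\|^2\big)/C\le\mathcal G\le Cl^{-4}\|z\|^2 \tag{21}$$

When the first two terms of $\mathcal G$ are differentiated, the contributions $\mp2\int w_j\,q\cdot\partial_j\delta h$ cancel, while $\delta\mathbf h\cdot(\delta\mathbf h\times s)=0$. What remains is

$$\frac d{dt}\Big(\int\rho|w|^2+\langle c,\mathcal Hc\rangle\Big)=\big\langle c,\big(\partial_t\mathcal H+[v\cdot\nabla,\mathcal H]-\mathcal H(\nabla\cdot v)+2\mathcal H\Omega\big)c\big\rangle+O(\|z\|^2)$$

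$$\frac d{dt}\int\rho|b|^2=4\int\mathbf c\cdot(\delta\mathbf h\times n)+O(\|z\|^2) \tag{22}$$

Both quadratic forms in $c$ belong to admissible operators, so they are at most $C\mathcal G$ by Eqs. (16) and (21). The derivative of $\int\rho|\zeta|^2$ is $O(\|z\|^2)$, and the last term of $\mathcal G$ is conserved. Hence $\dot{\mathcal G}\le C\mathcal G$, with a rate independent of $l$, and

$$\|z(t)\|\le Cl^{-2}\|z(t')\|\qquad 0\le t'\le t\le T \tag{23}$$

Let us return to the nonlinear Eq. (7). Let $\|\cdot\|_*$ be the $C^2$ norm in the labels for the fluid, and the supremum norm for the particles. Assume $2r>d+7$. Since $\mathcal H\in S(\langle k\rangle^2\hat K^2)$ and $\hat K^2\le C(l\langle k\rangle)^{-d-7}$, the Sobolev inequality gives $\|\delta h\|_{C^3}\le Cl^{-d-7}\|z\|$. All other terms in Eq. (18) are multiplications by smooth matrices independent of $l$. Treating $\delta h$ as a source and using Eq. (23), one finds that the propagator of $\mathcal L$ is bounded by $Cl^{-d-9}$ in the norm $\|\cdot\|_*$.

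Only crude bounds are needed for the nonlinear terms. The fields $\mathcal V$, $\mathcal V_\kappa$, $W_\alpha$ and $\varphi_0(X)$ are built by a fixed number of operations, independent of $r$ and $l$. These are products, smooth functions of $X$ and of $Kq$, and integrations over $x$ or $y$ against $K$ or its first two derivatives. Each derivative with respect to the state or the label places at most one more derivative on a kernel, and $\|K\|_{C^7}\le Cl^{-d-7}$. The logarithm and the denominators are harmless near $\bar Y$, because $|K\rho-K\bar\rho|\le Cl^{-d-1}\|\tilde Y-\bar Y\|_*$.

Consequently, there is an integer $A\ge d+9$, *depending on $d$ only*, with the following property. For small $l$, in the ball $\|\tilde Y-\bar Y(t)\|_*\le l^A$ one has $K\rho\ge\frac12\min\bar\rho$, and the above fields and their first two Fréchet derivatives are bounded by $Cl^{-A}$. By the Picard theorem, Eq. (7) has a unique solution as long as it remains in this ball, and $|\tilde N|=1$ is preserved.

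For the fluid, take $Y(0)=\bar Y(0)$. For the particles, divide the labels into cells of diameter at most $l^{2r}$, and give each cell the value of $\bar Y(0)$ at one of its points. In both cases $z=\tilde Y-\bar Y$ starts with $\|z(0)\|_*\le Cl^{2r}$. By Eq. (14) and Taylor's formula, $\mathcal V(\tilde Y)-\dot{\bar Y}=\mathcal Lz+\mathcal R$, where $\|\mathcal R\|_*\le C(l^{2r}+l^{-A}\|z\|_*^2)$. The corrected error $z'=z-\sum I_\kappa\mathcal V_\kappa(\tilde Y)$ obeys

$$\dot z'=\mathcal Lz'+\mathcal R+\sum_\kappa I_\kappa\big(\mathcal L\mathcal V_\kappa-\mathcal V_\kappa'\dot{\tilde Y}\big) \tag{24}$$

On the event (8), the last sum is $O(l^{2r-2A})$ and $z-z'=O(l^{2r-A})$. For $E(t)=\sup_{t'\le t}\|z(t')\|_*$, the Duhamel formula gives

$$E\le C\big(l^{2r-3A}+l^{-2A}E^2\big) \tag{25}$$

Let $r\ge r_0=4A$ and let $l$ be small. As long as $E\le l^{3A}$, the quadratic term is at most $E/2$. Then $E\le2Cl^{2r-3A}$, which is strictly smaller than $l^{3A}$. By continuity, the solution exists and obeys this bound up to time $T$.

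Undoing the substitution (6) with the help of Eq. (14) costs one more factor $l^{-A}$. For the fluid, $X$ is $C^2$-close to the diffeomorphism $\bar X$, so it is a diffeomorphism too. Then $\rho(t,X)=\bar\rho(0,y)/\det\nabla_yX$, $v(t,X)=V$ and $n(t,X)=N$ define a classical solution of Eq. (4). This proves the main result.

*Let $r\ge r_0(d)$, and let $\Psi$ be a smooth normalized solution of Eq. (11) with $\bar\rho>0$ on $[0,T]$. For all sufficiently small $l$ and all $\tau\le l^{4r+1}$, the following holds with probability at least $1-24e^{-1/(Cl)}$. The stochastic Euler equation (4), started from $(\bar\rho,\bar v,\bar n)$ at $t=0$, has a classical solution on $[0,T]$, and uniformly in space and time*

$$|\rho-\bar\rho|+\Big|v-\bar v+\frac{\nabla(\Theta\cdot\bar s)}{\bar\rho}\Big|+\big|n-\exp(2\ln\bar\rho\ \Theta\times)\,\bar n\big|\le C\varepsilon\qquad \varepsilon=l^{2r-r_0} \tag{26}$$

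*In the finite system, each particle stays within $C\varepsilon$ of its Bohmian trajectory $\bar X$, and its velocity and unit vector obey the same bounds.*

For $\tau=l^{4r+1}$ the error is $\varepsilon=\tau^{(2r-r_0)/(4r+1)}$. The exponent approaches the central-limit value $1/2$ as $r$ grows.

The closure relations of Ref. 2 now follow. By Eq. (8) and integration by parts, the integral of $\dot I_\kappa$ against a fixed smooth function is $O(l^{2r})$. Equation (26) therefore gives $\rho v\to\bar\rho\bar v$ and $\rho v_iv_j\to\bar\rho\bar v_i\bar v_j+R_{ij}$ as distributions in $(t,x)$. Thus $R$ is the Reynolds stress. The pressure $p=\dot\Theta\cdot s$ is of order $1/\tau$, but $\dot\Theta\cdot N=d(\Theta\cdot N)/dt$. For a smooth test function $f$ vanishing at $t=0$ and $t=T$,

$$\iint fp\,dx\,dt=-\iint(\Theta\cdot N)(\partial_tf+V\cdot\nabla f)\,d\mu\,dt=\iint\frac{\bar s_\alpha\nabla\bar s_\alpha}{4\bar\rho}\cdot\nabla f\,dx\,dt+O(\varepsilon) \tag{27}$$

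Since $\bar s_\alpha\nabla\bar s_\alpha=\bar\rho\nabla\bar\rho$, the limits are, in ordinary units,

$$\bar p=-\frac{\hbar^2}{4m}\nabla^2\bar\rho\qquad R_{ij}=m\bar\rho\,u_iu_j+\frac{\hbar^2}{4m}\bar\rho\,\partial_i\bar n\cdot\partial_j\bar n\qquad u=-\frac{\hbar}{2m}\nabla\ln\bar\rho \tag{28}$$

Comparing the momentum balances (4) and (12) shows that the smoothed force density tends to $-\nabla\bar p$ as well. For $\Psi=(\psi,0)$ the vector $\bar n$ is constant, and Eq. (28) is exactly the nonlocal pressure and the Fick law of Ref. 2. The velocity fluctuation is then $-\Theta_3\nabla\ln\bar\rho$, which has the form postulated by Budiyono and Rohrlich.[18]

Two variants need no new proof. First, if the $I_\kappa$ are omitted from Eq. (7), the estimate for $\tilde Y-\bar Y$ holds for the autonomous particle system with interaction energy (9). This is a model of the interacting-worlds type[7] whose time-dependent dynamics converges. Second, let $\Psi=(\psi,0)$, and let $N$ and $\Theta$ point along the third axis. Then $W_1=W_2=0$, so the fields generated by $\int W_1^2d\mu$ and $\int W_2^2d\mu$ vanish along the motion. Only $\int\Theta_3$ and $\int(\Theta_3^2-1/4)$ must be small, and they are $O(\tau)$ for $\Theta_3=-\sin(t/\tau)/\sqrt2$. This justifies the smoothed version of Rashkovskiy's model for wave functions without nodes.

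Finally, let $\psi$ be an arbitrary normalized scalar solution of the Schrödinger equation with finite energy, and let $J=\mathrm{Im}\,\psi^*\nabla\psi$. Its truncated eigenfunction expansions are smooth solutions and converge in $H^1$, uniformly in time. Their densities and currents therefore converge in $L^1$, so one may assume that $\psi$ is smooth. Let $\chi>0$ be the normalized ground state, with energy $E_0$. For $0<\eta<1$ put

$$\Psi=\big(\sqrt{1-\eta}\,\psi,\ \sqrt\eta\,\chi e^{-iE_0t}\big)\qquad \bar\rho=(1-\eta)|\psi|^2+\eta\chi^2\qquad \bar\rho\bar v=(1-\eta)J \tag{29}$$

This solves Eq. (11), and $\bar\rho$ is positive at all times, whatever the nodes of $\psi$ do. Choosing first $\eta$ and then $l$ small in Eq. (26) gives the second result.

*Let $r\ge r_0$. For every finite-energy solution $\psi$ and all $T,\delta>0$, there are smooth initial data with the following property. For all sufficiently small $l$ and all $\tau\le l^{4r+1}$, with probability at least $1-\delta$, Eq. (4) has a classical solution on $[0,T]$ satisfying*

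$$\sup_{t\le T}\int\big|\rho-|\psi|^2\big|\,dx\le\delta\qquad \max_{t=M\tau\le T}\int|\rho v-J|\,dx\le\delta \tag{30}$$

*For the finite system, the same bounds hold for integrals against test functions whose modulus and Lipschitz constant are at most one.*

The wave function enters only through the initial data, and no rule is imposed at the nodes.

Two free-particle examples show the role of the unit vector. For the standing wave $\psi=\sqrt2\sin(kx_1)e^{-ik^2t/2}$, Eq. (29) gives $\bar v=0$, $\bar p=-(1-\eta)k^2\cos2kx_1$ and $R_{11}=2(1-\eta)k^2\cos^2kx_1$. The sum $\bar p+R_{11}$ is constant, as equilibrium requires. At a node the Fick part of $R_{11}$ vanishes, so the whole Reynolds stress there comes from the gradient of $\bar n$.

The second example is $\psi\propto e^{-ik^2t/2}(\sin kx_1+i\sin kx_2)-a$, with $d=2$, $k=2\pi$ and $1<a<\sqrt2$. It has no zeros at $t=0$ and four vortices at $k^2t=\pi/2$, so its Madelung flow becomes singular in between. The flow (4) remains classical and generates vorticity through the baroclinic term, since $p$ is not a function of $\rho$ alone. On a loop around one vortex, $\bar v\to\nabla\arg\psi$ uniformly as $\eta\to0$. The circulation thus tends to the quantized value $\pm2\pi\hbar/m$.

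These results have limits. The Planck constant is an input, fixing the noise variance and the spin $\hbar n/2$. The initial data are prepared from a wave function, so the quantization condition[5] is inherited from them and is not derived. The constant in Eq. (26) depends on $\eta$, and no uniform rate is claimed in Eq. (30). The condition $\tau\le l^{4r+1}$ is much stronger than the Compton scaling $l^2=\hbar\tau/m$ suggested in Ref. 2, for which convergence remains open. Whether vacuum fluctuations actually exert the pressure in Eq. (2) is a separate physical question.

[1] E. Madelung, Z. Phys. **40**, 322 (1927).

[2] R. Tsekov, E. Heifetz and E. Cohen, *A hydrodynamic interpretation of quantum mechanics via turbulence*, arXiv preprint (April 2018).

[3] S. A. Rashkovskiy, *Eulerian and Newtonian dynamics of quantum particles*, arXiv:1302.2502.

[4] P. L. Kapitza, Zh. Eksp. Teor. Fiz. **21**, 588 (1951).

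[5] T. C. Wallstrom, Phys. Rev. A **49**, 1613 (1994).

[6] B. Khesin and K. Modin, *Madelung hydrodynamics and Poisson geometry of wave functions*, arXiv:2607.01024.

[7] M. J. W. Hall, D.-A. Deckert and H. M. Wiseman, Phys. Rev. X **4**, 041013 (2014).

[8] M. S. Foskett, D. D. Holm and C. Tronci, arXiv:1807.01031.

[9] I. W. McKeague and B. Levin, arXiv:1412.1563; A. Loomis and S. Sethuraman, arXiv:2401.15512.

[10] M. Ghadimi, M. J. W. Hall and H. M. Wiseman, arXiv:1807.01568.

[11] T. Takabayasi, Prog. Theor. Phys. **14**, 283 (1955).

[12] N. D. Mermin and T.-L. Ho, Phys. Rev. Lett. **36**, 594 (1976).

[13] K. Oelschläger, Arch. Ration. Mech. Anal. **115**, 297 (1991).

[14] J. T. Beale and A. Majda, Math. Comp. **39**, 1 and 29 (1982).

[15] J. Giesselmann, C. Lattanzio and A. E. Tzavaras, Arch. Ration. Mech. Anal. **223**, 1427 (2017).

[16] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

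[17] L. Hörmander, *The Analysis of Linear Partial Differential Operators III* (Springer, 1985), Ch. 18.

[18] A. Budiyono and D. Rohrlich, Nat. Commun. **8**, 1306 (2017).
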